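\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\gh}{\mathscr{H}}
\newcommand{\gr}{\mathscr{R}}
\newcommand{\gl}{\mathscr{L}}
\newcommand{\gp}{\mathscr{P}}
\newcommand{\gq}{\mathscr{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\rw}[3]{[#1\,|\,#2\,|\,#3]}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Finite derivation type for Sch\"utzenberger groups]{Factorisations and finite derivation type for Sch\"utzenberger groups of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

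\begin{abstract}
Gray, Malheiro and Pride proved that, under two finiteness conditions on Green's classes, finite presentability and finite derivation type pass from a monoid to the Sch\"utzenberger group of an $\gh$-class $H$. We give a short, self-contained proof. A group-valued function on the factorisations of elements of $H$ defines a rewriting map which, for a suitable choice of generators, behaves like a retraction. This yields a presentation for an arbitrary Sch\"utzenberger group with one family of relations, and a homotopy base with two families of closed paths.
\end{abstract}

\maketitle

\section{Introduction}

A finite complete rewriting system solves the word problem of the monoid that it presents, and much work has gone into finding obstructions to the existence of such a system. One of these is due to Squier \cite{SOK}. The derivations between words in a monoid presentation are the paths of a $2$-complex, now called the Squier complex. A finitely presented monoid has \emph{finite derivation type} (FDT) if finitely many closed paths, together with their translates by words, generate all closed paths up to homotopy. Monoids with finite complete rewriting systems have this property. For finitely presented groups it amounts to the homological condition $\mathrm{FP}_3$ \cite{CO}.

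It is therefore useful to know when FDT passes from a monoid to the groups that Sch\"utzenberger \cite{Sch} attached to its $\gh$-classes. Ru\v{s}kuc studied the corresponding question for finite presentability, first for subgroups \cite{Ru99} and then for Sch\"utzenberger groups \cite{Ru00}. For FDT, subgroups were treated by Gray and Malheiro \cite{GM}, and Sch\"utzenberger groups by Gray, Malheiro and Pride \cite{GMP}. The proof in \cite{GMP} extends Ru\v{s}kuc's rewriting process from words to paths, and requires long computations. The purpose of this article is to prove the same theorem without those computations. Our proof uses no results beyond Green's lemma and the basic properties of the Sch\"utzenberger group.

Section~\ref{sec_main} states the theorem and compares our argument with earlier ones. Section~\ref{sec_prelim} fixes the definitions. The presentation is constructed in Section~\ref{sec_pres}, and the homotopy base in Section~\ref{sec_base}.

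\section{Statement of main result}\label{sec_main}

Green's relations on a monoid $S$ are defined by
\[
x\mathrel{\gr}y\iff xS=yS,\qquad x\mathrel{\gl}y\iff Sx=Sy,\qquad \gh=\gr\cap\gl .
\]
Write $R_y$ for the $\gr$-class of $y$. Since $\gr$ is a left congruence, the rule $x*R_y=R_{xy}$ defines a left action of $S$ on its $\gr$-classes. The \emph{orbit} of a class $R$ consists of the classes $x*R$ with $x\in S$. Its \emph{inverse orbit} consists of the classes whose orbits contain $R$.

Let $H$ be an $\gh$-class and put $T=\{t\in S: tH=H\}$. Each $t\in T$ induces a map $\bar t\colon k\mapsto tk$ on $H$. These maps form a simply transitive group $G$ of permutations of $H$, the \emph{Sch\"utzenberger group} of $H$. Right multiplication, which is used in \cite{GMP}, gives an isomorphic group. See \cite[Section~2.4]{CP} for these facts.

\begin{thm}[{Gray, Malheiro and Pride \cite[Theorem~1]{GMP}}]\label{thm_main}
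Let $G$ be the Sch\"utzenberger group of an $\gh$-class $H$ of a monoid $S$, let $R\supseteq H$ be the corresponding $\gr$-class, and let $s\in S$ satisfy $ks=k$ for all $k\in H$. Suppose that
\begin{enumerate}[\upshape(a)]
\item the set $\Lambda$ of $\gh$-classes contained in $R$ is finite, and
\item the set $J$ of $\gr$-classes lying both in the orbit of $R_s$ and in the inverse orbit of $R$ is finite.
\end{enumerate}
Then
\begin{enumerate}[\upshape(i)]
\item $G$ is finitely presented whenever $S$ is;
\item $G$ has finite derivation type whenever $S$ does.
\end{enumerate}
\end{thm}

Some comments on the proof and its sources are in order.

\smallskip
\noindent$\bullet$ Three changes to the argument of \cite{GMP} account for the simplification.
\begin{itemize}
\item[--] We rewrite words by taking successive quotients of a single $G$-valued function on the factorisations $xy\in H$. This function is defined on elements of $S$, so it automatically respects the defining relations. It replaces the two nested recursions on words in \cite{Ru00,GMP}, and the lemmas needed to show that they fit together.
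\item[--] Before rewriting, we adjoin to the alphabet of $S$ a set $B$ of letters for generators of $G$, and a letter $h$ for an element of $H$. The rewriting map $\phi$ then sends $wh$ to $w$, letter for letter, for every $w\in B^*$. As a result one family of relations does the work of the four in \cite{GMP}, and neither the correcting paths $\Lambda_w$ nor the intermediate infinite homotopy base of that paper is needed.
\item[--] When a derivation from $uh$ to $vh$ is rewritten inside a longer word, the letter $h$ leaves behind a trailing word. In \cite{GMP} this word is cancelled against an inverse, which takes a further family of closed paths and the longest calculation of the proof. We leave the trailing word inside the closed paths of the homotopy base. One application of the interchange law then suffices (Lemma~\ref{lem_lift}).
\end{itemize}

\smallskip
\noindent$\bullet$ Several ideas are taken from earlier work. Following the $\gr$-classes of the suffixes of a word, and encoding elements of $G$ by left multiples of $h$, are due to Ru\v{s}kuc \cite{Ru00}. The use of $s$, the family $Y_1$ below, and the three-step path in Lemma~\ref{lem_lift} come from \cite{GMP}, where that path is called $\theta(\bbe)$. The overall pattern is the one used to show that finiteness properties pass to retracts; compare \cite{WP,Pr}.

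\smallskip
\noindent$\bullet$ The free action of $G$ on $R$, from which our function is built, was exploited by Gray and Kambites \cite{GK} and by Steinberg \cite{St}. Steinberg gave a short topological proof of (i) with a different hypothesis in place of (b): the right stabiliser of some element of $R$ has no non-trivial homomorphism to a group. That result does not address FDT.

\smallskip
\noindent$\bullet$ Neither (a) nor (b) can be omitted in general; see \cite[Section~2]{GMP}. When $H$ is a group, however, (a) is enough \cite{Ru99,GM}. Our proof gives this too, after a change to one formula (Remark~\ref{rem_group}).

\smallskip
Both conditions hold if $S$ has finitely many $\gr$- and $\gl$-classes. This gives the following consequence, also from \cite{GMP}.

\begin{cor}
In a monoid of finite derivation type with finitely many left and right ideals, every Sch\"utzenberger group has finite derivation type.
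\end{cor}

\section{Preliminaries}\label{sec_prelim}

\subsection*{Presentations and rewriting systems}
Let $A^*$ be the free monoid on a set $A$. We write $1$ for the empty word and $\equiv$ for equality of words. A \emph{presentation} $\gp=\langle A\mid\fR\rangle$ has an arbitrary set $\fR\subseteq A^*\times A^*$ of \emph{relations}. It defines the quotient of $A^*$ by the congruence that $\fR$ generates, and it is \emph{finite} if $A$ and $\fR$ are.

\subsection*{Derivation graphs, homotopy bases, and finite derivation type}
The \emph{derivation graph} $\Gamma(\gp)$ has vertex set $A^*$. For each $r=(u,v)\in\fR$ and $\alpha,\beta\in A^*$ it has a \emph{positive} edge $\alpha\cdot\bba_r\cdot\beta$ from $\alpha u\beta$ to $\alpha v\beta$, together with a formal inverse of that edge. A path $\bbp$ runs from $\iota\bbp$ to $\tau\bbp$, and $\bbp\circ\bbq$ means $\bbp$ followed by $\bbq$. Two words are joined by a path exactly when they represent the same element of the monoid. Concatenation gives a two-sided action $\bbp\mapsto\alpha\cdot\bbp\cdot\beta$ of $A^*$ on paths.

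Given a set $X$ of closed paths, attach $2$-cells to $\Gamma(\gp)$ along the \emph{squares}
\[
(\bbe_1\cdot\iota\bbe_2)\circ(\tau\bbe_1\cdot\bbe_2)\circ(\bbe_1\cdot\tau\bbe_2)^{-1}\circ(\iota\bbe_1\cdot\bbe_2)^{-1},
\]
for all edges $\bbe_1,\bbe_2$, and along the \emph{translates} $\alpha\cdot\bbp\cdot\beta$, for all $\bbp\in X$ and $\alpha,\beta\in A^*$. We write $\sim_X$ for homotopy of paths in this complex, and $\sim_0$ when $X$ is empty. These relations are compatible with composition, inversion and the action of $A^*$. Filling a rectangle with squares gives the \emph{interchange law} for arbitrary paths:
\begin{equation}\label{eq_inter}
(\bbp\cdot\iota\bbq)\circ(\tau\bbp\cdot\bbq)\;\sim_0\;(\iota\bbp\cdot\bbq)\circ(\bbp\cdot\tau\bbq).
\end{equation}

\begin{defn}
A closed path is \emph{$X$-trivial} if it is $\sim_X$-equivalent to an empty path. The set $X$ is a \emph{homotopy base} for $\gp$ if every closed path is $X$-trivial. A monoid has \emph{finite derivation type} if it has a finite presentation with a finite homotopy base.
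\end{defn}

The choice of finite presentation is immaterial \cite{SOK}. We need only the simplest step in the proof of this fact, which we include.

\begin{lem}\label{lem_tietze}
Let $\gp$ be obtained from $\gp_0=\langle A_0\mid\fR_0\rangle$ by adjoining new letters $d$, each with one new relation $(d,w_d)$, where $w_d\in A_0^*$. Then a homotopy base $X$ for $\gp_0$ is also a homotopy base for $\gp$.
\end{lem}

\begin{proof}
For a word $z$, let $z'\in A_0^*$ be the result of replacing each new letter $d$ by $w_d$, and let $\bbs_z$ be a path from $z$ to $z'$ that makes these replacements one at a time. By \eqref{eq_inter}, their order does not matter up to $\sim_0$.

Let $\bbe=\alpha\cdot\bba_r\cdot\beta$, and consider the path $\bbs_{\iota\bbe}^{-1}\circ\bbe\circ\bbs_{\tau\bbe}$. If $r$ is new, this path is $\sim_0$-equivalent to an empty path, because $\bbe\circ\bbs_{\tau\bbe}$ and $\bbs_{\iota\bbe}$ make the same replacements. If $r\in\fR_0$, all replacements take place inside $\alpha$ and $\beta$, so by \eqref{eq_inter} the path is $\sim_0$-equivalent to $\alpha'\cdot\bba_r\cdot\beta'$. Hence, for any closed path $\bbp$ at $z$, the path $\bbs_z^{-1}\circ\bbp\circ\bbs_z$ is $\sim_0$-equivalent to a closed path in $\Gamma(\gp_0)$. It follows that $\bbp$ is $X$-trivial.
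\end{proof}

\subsection*{Green's relations and Sch\"utzenberger groups}
From now on $S$, $H$, $R$, $T$, $G$, $s$, $\Lambda$ and $J$ are as in Section~\ref{sec_main}. Nothing is assumed finite unless we say so. We use the following standard fact.

\begin{prop}\label{prop_free}
The rule $\bar t\cdot q=tq$ defines a free action of $G$ on $R$, whose orbits are the $\gh$-classes in $R$.
\end{prop}

\begin{proof}
The group $G$ is simply transitive on $H$. By Green's lemma \cite[Section~2.1]{CP}, each $\gh$-class in $R$ is the image of $H$ under a bijection of the form $k\mapsto kp$ with $p\in S$. Such a bijection commutes with left multiplication by $T$.
\end{proof}

\section{A presentation for the Sch\"utzenberger group}\label{sec_pres}

We first define the function on factorisations, which does not involve a presentation of $S$. We then use it to rewrite words.

\subsection*{Factorisations}
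Choose a representative of every $\gr$-class of $S$, taking $s$ for $R_s$. Let $q_0$ be the representative of $R$, and for $y\in S$ let
\[
y^\circ=\text{the representative of }R_{ys}.
\]
Thus $1^\circ=s$, and $k^\circ=q_0$ for all $k\in H$.

Next choose one element in each $\gh$-class of $R$, with $q_0$ among them, and let $h$ be the one chosen in $H$. By Proposition~\ref{prop_free} there is a unique map $\gamma\colon R\to G$ that sends the chosen elements to $1$ and satisfies $\gamma(tq)=\bar t\gamma(q)$ for $t\in T$ and $q\in R$.

If $xy\in H$, then $xy^\circ\mathrel{\gr}xys=xy$, so $xy^\circ\in R$ and we may put
\[
f(x,y)=\gamma(xy^\circ).
\]
For $t\in T$ and $k\in H$ our choices give
\begin{equation}\label{eq_f}
f(tx,y)=\bar t f(x,y),\qquad f(1,k)=1,\qquad f(h,1)=1.
\end{equation}
Call $(x,y)\in S\times S$ a \emph{context} for $m\in S$ if $xmy\in H$. In that case define
\[
c(x,m,y)=f(x,my)^{-1}f(xm,y).
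\]
Let $C(m)\subseteq G$ be the set of these values, taken over all contexts for $m$.

\begin{lem}\label{lem_cocycle}
Let $m,n\in S$, $t\in T$ and $k\in H$. Then, wherever the terms are defined:
\begin{enumerate}[\upshape(i)]
\item $c(x,1,y)=1$ and $c(x,mn,y)=c(x,m,ny)\,c(xm,n,y)$;
\item $c(tx,m,y)=c(x,m,y)$;
\item $c(1,t,k)=\bar t$ and $c(1,h,1)=1$;
\item $|C(m)|\le|\Lambda|\,|J|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from the definition of $c$, and (ii) and (iii) follow from \eqref{eq_f}.

For (iv), let $(x,y)$ be a context for $m$. Then $R_{ys}=y*R_s$ and $xm*R_{ys}=R$, so $R_{ys}\in J$. It is therefore enough to show that the contexts with a given value of $y^\circ$ contribute at most $|\Lambda|$ elements to $C(m)$. Since $my^\circ\mathrel{\gr}mys$, the element $(my)^\circ$ is the representative of the $\gr$-class of $my^\circ$. So it is the same for all these contexts, and we can fix one $p\in S$ with $my^\circ=(my)^\circ p$. Then
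\[
c(x,m,y)=\gamma(q)^{-1}\gamma(qp),\qquad\text{where } q=x(my)^\circ\in R.
\]
The expression $\gamma(q)^{-1}\gamma(qp)$ is unchanged when $q$ is replaced by $tq$ with $t\in T$. By Proposition~\ref{prop_free}, it depends only on the $\gh$-class of $q$.
\end{proof}

\subsection*{Generators and the rewriting map}
Let $\gp_0=\langle A_0\mid\fR_0\rangle$ be a presentation for $S$. A word written where an element of $S$ is required stands for the element it represents.

By Lemma~\ref{lem_cocycle} we have $C(1)=\{1\}$, $C(mn)\subseteq C(m)C(n)$, and $\bar t\in C(t)$ for all $t\in T$. Hence $G$ is generated as a monoid by the non-identity elements of $\bigcup_{a\in A_0}C(a)$. For each of these generators take a new letter, and let it represent in $S$ a preimage in $T$ of that generator. Let $B$ be the set of these letters. Take one further letter to represent $h$, and denote it also by $h$. Adjoining all these letters to $\gp_0$ as in Lemma~\ref{lem_tietze} gives a presentation
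\[
\gp=\langle A\mid\fR\rangle,\qquad A=A_0\sqcup B\sqcup\{h\},
\]
for $S$. A word $w\in B^*$ now represents an element of $T$ in $S$, and represents $\bar w$ in $G$. If $\bar u=\bar v$, then $uh=vh$ in $S$.

For each $g\in G$ choose a word $\nu(g)\in B^*$ representing $g$, with $\nu(1)\equiv1$ and $\nu(\bar b)\equiv b$ for $b\in B$. Given a word $w\equiv a_1\cdots a_n$ over $A$ and a context $(x,y)$ for $w$, define the \emph{rewriting} of $w$ in this context to be the word
\[
\rw{x}{w}{y}\equiv\nu(g_1)\cdots\nu(g_n)\in B^*,\qquad
g_i=c(xa_1\cdots a_{i-1},\;a_i,\;a_{i+1}\cdots a_ny).
\]
Note that the two outer entries are elements of $S$. When $w$ represents an element of $H$ we write $\phi(w)$ for $\rw{1}{w}{1}$.

\begin{lem}\label{lem_words}
Wherever the terms are defined:
\begin{enumerate}[\upshape(i)]
\item $\rw{x}{uv}{y}\equiv\rw{x}{u}{vy}\,\rw{xu}{v}{y}$, and $\rw{x}{w}{y}$ represents $c(x,w,y)$ in $G$;
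\item $\rw{tx}{w}{y}\equiv\rw{x}{w}{y}$ for $t\in T$;
\item $\rw{1}{w}{k}\equiv w$ and $\phi(wh)\equiv w$ for $w\in B^*$ and $k\in H$;
\item if $\Lambda$ and $J$ are finite, then each word has only finitely many rewritings.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i), (ii) and (iv) follow from the definition and the corresponding parts of Lemma~\ref{lem_cocycle}. For (iii), let $w\equiv b_1\cdots b_n\in B^*$. The $i$th factor of $\rw{1}{w}{k}$ has the form $\nu(c(t,b_i,k'))$ with $t\in T$ and $k'\in H$. By Lemma~\ref{lem_cocycle}(ii) and (iii), this is $\nu(\bar b_i)\equiv b_i$. Likewise $\rw{w}{h}{1}\equiv\nu(c(1,h,1))\equiv1$. Hence $\phi(wh)\equiv\rw{1}{w}{h}\,\rw{w}{h}{1}\equiv w$.
\end{proof}

\begin{thm}\label{thm_pres}
The group $G$ has the monoid presentation $\gq=\langle B\mid\fU\rangle$, where
\[
\fU=\bigl\{\,(\rw{x}{u}{y},\rw{x}{v}{y}) : (u,v)\in\fR,\ x,y\in S,\ xuy\in H\,\bigr\}.
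\]
If $\gp_0$, $\Lambda$ and $J$ are finite, then so is $\gq$.
\end{thm}

\begin{proof}
The relations hold in $G$ by Lemma~\ref{lem_words}(i), since $c(x,u,y)=c(x,v,y)$ when $u=v$ in $S$.

Let $(u,v)\in\fR$ and $\alpha,\beta\in A^*$, and let $(x,y)$ be a context for $\alpha u\beta$. Lemma~\ref{lem_words}(i) and the equality $u=v$ in $S$ give
\begin{equation}\label{eq_edge}
\begin{aligned}
\rw{x}{\alpha u\beta}{y}&\equiv\rw{x}{\alpha}{u\beta y}\;\rw{x\alpha}{u}{\beta y}\;\rw{x\alpha u}{\beta}{y},\\
\rw{x}{\alpha v\beta}{y}&\equiv\rw{x}{\alpha}{u\beta y}\;\rw{x\alpha}{v}{\beta y}\;\rw{x\alpha u}{\beta}{y}.
\end{aligned}
\end{equation}
These words differ by one application of a relation from $\fU$. Now suppose that $w,w'\in B^*$ are equal in $G$. Then $wh$ and $w'h$ represent the same element of $H$, so there is an $\fR$-derivation from one to the other. Applying $\phi$ gives a $\fU$-derivation from $\phi(wh)\equiv w$ to $\phi(w'h)\equiv w'$. Thus $\gq$ presents $G$.

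If $\gp_0$, $\Lambda$ and $J$ are finite, then $B$ is finite by Lemma~\ref{lem_cocycle}(iv). Hence $\fR$ is finite, and so $\fU$ is finite by Lemma~\ref{lem_words}(iv).
\end{proof}

\section{A homotopy base for the Sch\"utzenberger group}\label{sec_base}

Fix a homotopy base $X$ for $\gp_0$. By Lemma~\ref{lem_tietze} it is also one for $\gp$. Let $\Gamma_H$ be the union of those components of $\Gamma(\gp)$ whose vertices represent elements of $H$. We repeat the preceding proof one dimension higher, in three steps.
\begin{enumerate}[(I)]
\item We extend $\phi$ to a map of graphs $\Gamma_H\to\Gamma(\gq)$, and find a set $Y_1$ that makes the image of every closed path trivial.
\item We find a set $Y_2$ modulo which every path of $\Gamma(\gq)$ lifts through $\phi$.
\item We conclude that $Y_1\cup Y_2$ is a homotopy base.
\end{enumerate}

\subsection*{(I) Rewriting paths}
All vertices of a path in $\Gamma(\gp)$ represent the same element of $S$, so we may speak of a context for the path. Let $\bbe=\alpha\cdot\bba_{(u,v)}\cdot\beta$ be a positive edge with context $(x,y)$. Define $\rw{x}{\bbe}{y}$ to be the edge of $\Gamma(\gq)$ exhibited in \eqref{eq_edge}, that is,
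\[
\rw{x}{\bbe}{y}=\rw{x}{\alpha}{u\beta y}\cdot\bba_{r}\cdot\rw{x\alpha u}{\beta}{y},
\qquad r=(\rw{x\alpha}{u}{\beta y},\rw{x\alpha}{v}{\beta y}).
\]
Put $\rw{x}{\bbe^{-1}}{y}=\rw{x}{\bbe}{y}^{-1}$, and rewrite paths edge by edge. Then $\rw{x}{\bbp}{y}$ is a path from $\rw{x}{\iota\bbp}{y}$ to $\rw{x}{\tau\bbp}{y}$. In particular, $\phi(\bbp)=\rw{1}{\bbp}{1}$ defines a map of graphs $\phi\colon\Gamma_H\to\Gamma(\gq)$.

If the vertices of $\bbp$ represent $m$, then Lemma~\ref{lem_words}(i), applied to each edge, gives
\begin{equation}\label{eq_translate}
\rw{x}{\alpha\cdot\bbp\cdot\beta}{y}=\rw{x}{\alpha}{m\beta y}\cdot\rw{x\alpha}{\bbp}{\beta y}\cdot\rw{x\alpha m}{\beta}{y}.
\end{equation}
Together with Lemma~\ref{lem_words}(ii) and (iii), this yields
\begin{equation}\label{eq_left}
\phi(w\cdot\bbp)=w\cdot\phi(\bbp)\qquad(w\in B^*,\ \bbp\text{ a path in }\Gamma_H).
\end{equation}
Our first family of closed paths consists of the rewritings of the members of $X$:
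\[
Y_1=\bigl\{\,\rw{x}{\bbp}{y} : \bbp\in X,\ (x,y)\text{ a context for }\bbp\,\bigr\}.
\]

\begin{lem}\label{lem_push}
For every closed path $\bbp$ in $\Gamma_H$, the path $\phi(\bbp)$ is $Y_1$-trivial.
\end{lem}

\begin{proof}
The path $\bbp$ is $X$-trivial, and a null-homotopy uses only $2$-cells attached to the component containing $\bbp$. So it suffices to check that $\phi$ sends the boundaries of $2$-cells attached to $\Gamma_H$ to boundaries of $2$-cells. By \eqref{eq_translate}, it sends a translate of a member of $X$ to a translate of a member of $Y_1$. By the same formula, it sends the square on $\bbe_1,\bbe_2$ to the square on $\rw{1}{\bbe_1}{m_2},\rw{m_1}{\bbe_2}{1}$, where $m_i\in S$ is the element represented by both ends of $\bbe_i$.
\end{proof}

\subsection*{(II) Lifting paths}
For each $r=(u,v)\in\fU$ we have $uh=vh$ in $S$. Fix a path $\bbp_r$ in $\Gamma(\gp)$ from $uh$ to $vh$. If $hy\in H$, then by Lemma~\ref{lem_words} the path $\rw{1}{\bbp_r}{y}$ runs from $u\,\rw{1}{h}{y}$ to $v\,\rw{1}{h}{y}$. The edge $\bba_r\cdot\rw{1}{h}{y}$ has the same ends, and our second family makes the two homotopic:
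\[
Y_2=\bigl\{\,\rw{1}{\bbp_r}{y}\circ(\bba_r\cdot\rw{1}{h}{y})^{-1} : r\in\fU,\ y\in S,\ hy\in H\,\bigr\}.
\]

\begin{lem}\label{lem_lift}
For every path $\bbp$ in $\Gamma(\gq)$ there is a path $\widetilde\bbp$ in $\Gamma_H$ from $(\iota\bbp)h$ to $(\tau\bbp)h$ such that $\phi(\widetilde\bbp)\sim_{Y_2}\bbp$.
\end{lem}

\begin{proof}
Empty paths lift to empty paths. Lifts can be composed and inverted, and by \eqref{eq_left} they can be multiplied on the left by words in $B^*$. So we may assume that $\bbp=\bba_r\cdot\beta$, with $r=(u,v)\in\fU$ and $\beta\in B^*$.

The word $\beta h$ represents an element of $H\subseteq hS$. Hence there are a word $z\in A^*$ and a path $\bbq$ in $\Gamma_H$ from $\beta h$ to $hz$. Its image $\phi(\bbq)$ runs from $\beta$ to $\phi(hz)$. Let $\widetilde\bbp$ be the path
\[
u\beta h\xrightarrow{\ u\cdot\bbq\ }uhz\xrightarrow{\ \bbp_r\cdot z\ }vhz\xrightarrow{\ v\cdot\bbq^{-1}\ }v\beta h .
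\]
For the middle part, \eqref{eq_translate}, Lemma~\ref{lem_words} and the definition of $Y_2$ give
\[
\phi(\bbp_r\cdot z)=\rw{1}{\bbp_r}{z}\cdot\rw{h}{z}{1}
\;\sim_{Y_2}\;\bba_r\cdot\rw{1}{h}{z}\,\rw{h}{z}{1}=\bba_r\cdot\phi(hz).
\]
Using \eqref{eq_left} for the two outer parts, and then the interchange law \eqref{eq_inter} for $\bba_r$ and $\phi(\bbq)$, we obtain
\[
\phi(\widetilde\bbp)\;\sim_{Y_2}\;(u\cdot\phi(\bbq))\circ(\bba_r\cdot\phi(hz))\circ(v\cdot\phi(\bbq))^{-1}\;\sim_0\;\bba_r\cdot\beta .\qedhere
\]
\end{proof}

\subsection*{(III) The homotopy base}

\begin{thm}\label{thm_base}
Let $\gp_0$ be any presentation for $S$, with homotopy base $X$. Then $Y_1\cup Y_2$ is a homotopy base for the presentation $\gq$ of $G$. If $\gp_0$, $X$, $\Lambda$ and $J$ are finite, then so is $Y_1\cup Y_2$.
\end{thm}

\begin{proof}
Let $\bbp$ be a closed path in $\Gamma(\gq)$. The path $\widetilde\bbp$ of Lemma~\ref{lem_lift} is then closed, and $\bbp\sim_{Y_2}\phi(\widetilde\bbp)$. By Lemma~\ref{lem_push}, $\phi(\widetilde\bbp)$ is $Y_1$-trivial. Hence $Y_1\cup Y_2$ is a homotopy base.

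Now assume the finiteness conditions. A rewriting of an edge $\alpha\cdot\bba_{(u,v)}\cdot\beta$ is determined by rewritings of the four words $\alpha,u,v,\beta$. So by Lemma~\ref{lem_words}(iv) each edge, and therefore each path, has only finitely many rewritings. Since $X$ is finite, so is $Y_1$. Each member of $Y_2$ is determined by a relation $r\in\fU$ and rewritings of $\bbp_r$ and $h$. Since $\fU$ is finite by Theorem~\ref{thm_pres}, so is $Y_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For (i), apply Theorem~\ref{thm_pres} to a finite presentation $\gp_0$ for $S$. For (ii), choose $\gp_0$ to have a finite homotopy base $X$, and apply Theorem~\ref{thm_base} as well.
\end{proof}

\begin{remark}\label{rem_group}
Suppose that $H$ is a group with identity $e$. Then the same proof works under (a) alone, and recovers the results of \cite{Ru99,GM} on maximal subgroups. Replace $T$ by its submonoid $H\cup\{1\}$, which still maps onto $G$. Take $h=e$, normalise $\gamma$ so that $\gamma(e)=1$, and put
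\[
f(x,y)=\gamma(ex)\qquad(xy\in H).
\]
Here $ex\in R$ because $exy=xy\in H$, and \eqref{eq_f} holds because $e$ commutes with $H\cup\{1\}$. Now $c(x,m,y)=\gamma(ex)^{-1}\gamma(exm)$ depends only on $m$ and the $\gh$-class of $ex$, so $|C(m)|\le|\Lambda|$. The set $J$ was used only to bound $|C(m)|$, and the rest of the argument is unchanged.

This case needs separate mention because, contrary to a remark in Section~2 of the arXiv version of \cite{GMP}, condition (b) can fail for a group $\gh$-class. In the monoid $\langle a,e\mid ea=e,\ e^2=e\rangle$ the elements $a^ne$ are distinct left zeros. For $H=R=\{e\}$ and any $s$, all the classes $\{a^ne\}$ belong to $J$.
\end{remark}

\end{document}
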